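\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator*{\essinf}{ess\,inf}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Asymptotic observable symmetry via plane waves]
{Asymptotic observable symmetry via plane waves:\\
A short proof on smooth bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Niu and Xiang \cite{NX} showed that every smooth bounded planar domain
carries, for every observation time, a measurable spacetime set that
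satisfies the essential geometric control condition and yet does not observe
the wave equation. We give a short elementary proof. Two nearly parallel
plane waves in an interior ball replace the glancing construction, and an
argument with three equally spaced times replaces the analysis of billiard
rays. The proof works in every dimension $d\ge2$ and gives an explicit lower
bound for the observed time of each ray.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Observability, rays, and cancellation}

Let $\Omega$ be a smooth bounded domain in $\R^d$, $d\ge2$, and put
$\Box:=\partial_t^2-\Delta$. This paper concerns the solutions of
\begin{equation}\label{eq:wave}
\begin{cases}
\Box u=0&\text{in }\R\times\Omega,\\
u=0&\text{on }\R\times\partial\Omega,\\
u[0]:=(u,\partial_tu)|_{t=0}\in H_0^1(\Omega)\times L^2(\Omega),
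\end{cases}
\end{equation}
whose energy $E[u](t):=\frac12\int_\Omega(|\nabla u|^2+|\partial_tu|^2)\dd x$
is constant in time. One says that observability holds on a measurable set
$G\subset(0,T)\times\Omega$ if all these solutions obey
\begin{equation}\label{eq:obs}
E[u](0)\le C_G\int_G|\partial_tu|^2\dd x\dd t
\end{equation}
with a single constant $C_G$.

For open observation regions, \eqref{eq:obs} is governed by the geometric
control condition (GCC), which asks each generalized ray to enter the region.
See Bardos--Lebeau--Rauch \cite{BLR} and Burq--G\'erard \cite{BG} for the
classical theory, and Le~Rousseau--Lebeau--Terpolilli--Tr\'elat \cite{LRLTT}
for regions that move with time. For measurable sets we use the condition of
\cite{X,NX}. Denote by $\Phi_t$ the regular unit-speed billiard flow, defined
for Liouville-almost every $\rho\in S^*\Omega$, and by $\pi$ the projection
to the base point.

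\begin{defi*}
The \emph{essential spacetime measurable GCC} holds for
$G\subset(0,T)\times\Omega$, with constant $\eta>0$, when
\begin{equation}\tag{GCC}\label{eq:gcc}
\essinf_{\rho\in S^*\Omega}\int_0^T\1_G(t,\pi\Phi_t\rho)\dd t\ge\eta.
\end{equation}
\end{defi*}

This condition does not prevent two travelling waves from cancelling on $G$.
Niu--Wang--Xiang \cite{NWX} discovered this obstruction on the
one-dimensional torus and characterized observability there by GCC and an
observable symmetry condition; the interval is treated by Huang--Xiang
\cite{HX}. Xiang \cite{X} introduced \emph{asymptotic observable symmetry}
(AOS), in which the cancellation is required only of the leading parts of a
sequence of high-frequency waves, and used it to show that \eqref{eq:gcc}
does not imply \eqref{eq:obs} on the disc. Niu--Xiang \cite{NX} then reached
all smooth bounded planar domains and all $T>0$, by means of waves glancing
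along the boundary.

\subsection{The main result}

We give a new proof of the Main Theorem of \cite{NX}, including the assertion
about generalized rays in its footnote. That result is contained in the case
$d=2$ of the following statement.

\begin{maintheorem}
Let $\Omega\subset\R^d$, $d\ge2$, be a smooth bounded domain and let $T>0$.
Fix any $\tau\in(0,T]$ such that $\Omega$ contains an open ball of radius
$3\tau$. Then some Borel set $G\subset(0,T)\times\Omega$ has both of the
following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=1mm]
\item \emph{(GCC).} The set $G$ satisfies \eqref{eq:gcc} with $\eta=\tau/6$.
Moreover, with $G^\sharp:=G\cup((0,T)\times\partial\Omega)$, every unit-speed
generalized ray $\gamma:[0,T]\to\overline\Omega$ satisfies
\begin{equation}\label{eq:all-rays}
\int_0^T\1_{G^\sharp}(t,\gamma(t))\dd t\ge\frac\tau6.
\end{equation}
\item \emph{(Non-observability).} There are real solutions $u_k$, $k\ge1$, of
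\eqref{eq:wave} with
\begin{equation}\label{eq:nonobs}
E[u_k](0)=1\quad\text{and}\quad
\int_G|\partial_tu_k|^2\dd x\dd t\longrightarrow0\quad\text{as }k\to\infty.
\end{equation}
In particular, \eqref{eq:obs} fails on $G$.
\end{enumerate}
\end{maintheorem}

The proof takes two standard facts from the literature.
\begin{enumerate}[leftmargin=10mm,itemsep=1mm]
\item[(E)] \emph{The energy estimate} \cite[Chapter~3, Section~8]{LM}. Given
initial data in $H_0^1(\Omega)\times L^2(\Omega)$ and
$g\in L^2((0,\tau)\times\Omega)$, the equation $\Box z=g$ has a unique
solution in the energy class
$C([0,\tau];H_0^1(\Omega))\cap C^1([0,\tau];L^2(\Omega))$. If $z[0]=0$, then
\begin{equation*}
\sup_{0\le t\le\tau}\|\partial_tz(t)\|_{L^2(\Omega)}
\le\int_0^\tau\|g(t)\|_{L^2(\Omega)}\dd t.
\end{equation*}
\item[(R)] \emph{Part of the definition of rays} \cite{MS,LRLTT}. A
unit-speed generalized ray is a $1$-Lipschitz curve in $\overline\Omega$. On
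any time interval that it spends in $\Omega$, it has the form $x^0+t\omega$
with $|\omega|=1$. A regular billiard ray is a generalized ray, and it touches
$\partial\Omega$ at only finitely many times in $[0,T]$.
\end{enumerate}

\subsection{The plane-wave construction}

The whole construction takes place in the ball of radius $3\tau$, during the
time interval $(0,\tau)$. It has three steps.

\smallskip\noindent{\it 1. Two nearly parallel plane waves.}
Take two plane waves with the same two-valued periodic profile $f$ and with
phases $\phi,\psi$, travelling in directions about $\lambda$ apart. One
envelope $A$ localizes both with an error $O(\lambda)$. Thus
$A(f(\phi)-f(\psi))$ is almost the velocity of an exact wave, and it vanishes
on the \emph{matching region} $\{f(\phi)=f(\psi)\}$.

\smallskip\noindent{\it 2. One packet in each slab.}
We put a sequence of such packets, with $\lambda\to0$, in disjoint fixed slabs
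parallel to their direction of travel. Only the non-matching part of each
slab is left unobserved.

\smallskip\noindent{\it 3. GCC realization.}
The profile takes one of its values on just a third of each period. This
forces every straight ray to spend a fixed fraction of its time in the
matching region. A ray that visits two slabs is observed in the gap between
them.

\subsection{Relation with earlier constructions}

Cancellation of equal step profiles is the mechanism of \cite{NWX}, and our
profile, with values $1$ and $-2$, is the one in the variant example of
\cite[Section~2]{NWX}. Repeating one matching relation at infinitely many
scales in disjoint packets, and observing everything outside them, is the
scheme of \cite[Section~1.4]{X}. From \cite{NX} we take the use of a short
time interval, of one envelope for two branches with the same limiting
direction, and of well-separated packets to pass from one scale to all scales.
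The approximate solutions are those of classical geometric optics \cite{Lax}.

What we add is that the two branches need not be linked by the boundary. In
\cite{NX} they are linked by a reflection and a caustic. This makes one
profile the Hilbert transform of the other and excludes step functions
\cite[Section~2.2]{NX}. It leads there to a profile built from a conformal
map, to Airy asymptotics with curvature-corrected phases, and to a separate
study of several regimes of near-tangent billiard rays. Independent plane
waves are subject to no such constraint, and their phases are affine along
rays. The entire one-scale ray estimate then becomes
Lemma~\ref{lem:one-scale}.

\medskip\noindent\emph{Organization of the paper.}
Section~\ref{sec:aos} constructs the waves and the set $G$.
Section~\ref{sec:gcc} bounds the observed time of rays and concludes the proof
of the Main Theorem.

\section{AOS via nearly parallel plane waves}\label{sec:aos}

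Write $B_r:=\{x\in\R^d:|x|<r\}$. After a translation, we may assume that
$B_{3\tau}\subset\Omega$.

\subsection{The profile, the phases, and the matching region}

Set
\begin{equation*}
P:=\left(\tfrac13,\tfrac23\right)+\Z,\qquad f:=1-3\cdot\1_P,\qquad
F(s):=\int_0^sf(r)\dd r.
\end{equation*}
The $1$-periodic function $f$ takes the values $1$ and $-2$ and has mean zero.
Hence $F$ is bounded and Lipschitz. For $0<\lambda<1$, consider the unit
vectors
\begin{equation}\label{eq:directions}
e:=(1,0,\ldots,0),\qquad \xi:=(\sqrt{1-\lambda^2},\lambda,0,\ldots,0),
\qquad\text{so that }\lambda\le|\xi-e|\le2\lambda.
\end{equation}
The phases and the matching region at scale $\lambda$ are
\begin{equation*}
\phi:=\frac{t-e\cdot x}{\lambda^3},\qquad
\psi:=\frac{t-\xi\cdot x}{\lambda^3},\qquad
\Gamma_\lambda:=\{(t,x)\in\R\times\R^d:f(\phi)=f(\psi)\}.
\end{equation*}

\subsection{From approximate waves to exact waves}

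\begin{prop}\label{prop:realization}
Let $a\in C_c^\infty(B_\tau;\R)$ with $\|a\|_{L^2}=1$, and put
\begin{equation*}
S_{a,\lambda}(t,x):=a(x-te)\left(f(\phi)-f(\psi)\right).
\end{equation*}
For all sufficiently small $\lambda>0$ there is a real solution
$u_{a,\lambda}$ of \eqref{eq:wave} such that
\begin{equation}\label{eq:realization}
\sup_{0\le t\le\tau}
\|\partial_tu_{a,\lambda}(t)-S_{a,\lambda}(t)\|_{L^2(\Omega)}\le C_a\lambda
\quad\text{and}\quad E[u_{a,\lambda}](0)\ge\frac12,
\end{equation}
where $C_a$ depends only on $a$ and $\tau$.
\end{prop}

\begin{proof}
All implicit constants below depend only on $a$ and $\tau$.

\smallskip\noindent\emph{Step 1. Velocity approximation.}
For $0\le t\le\tau$, let
\begin{equation*}
A(t,x):=a(x-te),\qquad v:=\lambda^3A\left(F(\phi)-F(\psi)\right).
\end{equation*}
The envelope $A(t,\cdot)$ is supported in $B_{2\tau}\Subset\Omega$. As $t$
varies, each of $F(\phi)$ and $F(\psi)$ is a spatial translate of a fixed
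Lipschitz function. Since translations are continuous in $L^2_{\rm loc}$, the
function $v$ belongs to the energy class.

Because $|e|=|\xi|=1$, we have $\Box(F(\phi))=\Box(F(\psi))=0$ in the sense of
distributions. The Leibniz rule therefore gives
\begin{align*}
\partial_tv&=S_{a,\lambda}
 +\lambda^3(\partial_tA)\left(F(\phi)-F(\psi)\right),\\
\Box v&=2(\partial_tA+e\cdot\nabla A)f(\phi)
 -2(\partial_tA+\xi\cdot\nabla A)f(\psi)
 +\lambda^3(\Box A)\left(F(\phi)-F(\psi)\right).
\end{align*}
Here $\partial_tA+e\cdot\nabla A=0$, and
$\partial_tA+\xi\cdot\nabla A=(\xi-e)\cdot\nabla A=O(\lambda)$ by
\eqref{eq:directions}. Thus $\partial_tv-S_{a,\lambda}$ and $\Box v$ are both
$O(\lambda)$ in $L^2(\Omega)$, uniformly in $t\in[0,\tau]$. Let
$u_{a,\lambda}$ solve \eqref{eq:wave} with initial data $v[0]$. Applying (E)
to $z=v-u_{a,\lambda}$ proves the first inequality in \eqref{eq:realization}.

\smallskip\noindent\emph{Step 2. The energy lower bound.}
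Take $t=0$. The function $f(\phi)$ does not depend on $x_2$, while
$f(\psi)=-\lambda^2\partial_{x_2}(F(\psi))$. Integrating by parts in $x_2$, we
find
\begin{equation*}
\int a^2f(\phi)f(\psi)\dd x
=\lambda^2\int\partial_{x_2}(a^2)\,f(\phi)F(\psi)\dd x=O(\lambda^2).
\end{equation*}
Since $f^2\ge1$, expanding the square yields
$\|S_{a,\lambda}(0)\|_{L^2}^2\ge2-O(\lambda^2)$. By Step~1, it follows that
$\|\partial_tu_{a,\lambda}(0)\|_{L^2}\ge1$ for small $\lambda$, which gives
the second inequality.
\end{proof}

\subsection{One observation region for all scales}\label{subsec:region}

For $k\ge1$, define
\begin{equation*}
w_k:=4^{-k}\tau,\qquad I_k:=(w_k,2w_k),\qquad
\mathcal U_k:=(0,\tau)\times\{x\in B_{2\tau}:x_2\in I_k\}.
\end{equation*}
Choose a real smooth function $a_k$ with $\|a_k\|_{L^2}=1$, compactly
supported in the nonempty open set $\{x\in B_\tau:x_2\in I_k\}$. Then choose
$\lambda_k\in(0,1)$ so small that \eqref{eq:realization} holds for
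$(a_k,\lambda_k)$ and
\begin{equation}\label{eq:scales}
C_{a_k}\lambda_k\le1/k,\qquad \lambda_k\le\tau/32.
\end{equation}
The observation region is the Borel set
\begin{equation}\label{eq:G}
G:=\left((0,\tau)\times\Omega\right)\setminus
\bigcup_{k\ge1}\left(\mathcal U_k\setminus\Gamma_{\lambda_k}\right)
\subset(0,T)\times\Omega.
\end{equation}

\section{GCC realization}\label{sec:gcc}

\subsection{The one-scale estimate}

\begin{lemma}\label{lem:one-scale}
Let $\lambda\in(0,1)$ with $\lambda\le\tau/32$. For every $x^0\in\R^d$ and
every unit vector $\omega$,
\begin{equation*}
\int_0^\tau\1_{\Gamma_\lambda}(t,x^0+t\omega)\dd t\ge\frac\tau6.
\end{equation*}
\end{lemma}

\begin{proof}
Write $m(t):=\1_{\Gamma_\lambda}(t,x^0+t\omega)$ for $t\in\R$.

\smallskip\noindent\emph{Step 1. One phase is fast.}
Along the line, $\phi$ and $\psi$ are affine in $t$, with nonnegative slopes
\begin{equation*}
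\frac{1-e\cdot\omega}{\lambda^3}=\frac{|\omega-e|^2}{2\lambda^3}
\quad\text{and}\quad
\frac{1-\xi\cdot\omega}{\lambda^3}=\frac{|\omega-\xi|^2}{2\lambda^3}.
\end{equation*}
Call these two affine functions $\alpha$ and $\beta$, ordered so that
$0\le\beta'\le\alpha'=:\sigma$. By \eqref{eq:directions}, one of $|\omega-e|$
and $|\omega-\xi|$ is at least $\lambda/2$. Hence
$\sigma\ge1/(8\lambda)\ge4/\tau$.

\smallskip\noindent\emph{Step 2. Three equally spaced times.}
Put $\delta:=1/(3\sigma)$. We claim that
\begin{equation}\label{eq:three}
m(t-\delta)+m(t)+m(t+\delta)\ge1\quad\text{whenever }\alpha(t)\in P.
\end{equation}
Indeed, $m$ vanishes at a given time if and only if exactly one of
$\alpha,\beta$ lies in $P$. If $\alpha(t)\in P$, then
$\alpha(t\pm\delta)=\alpha(t)\pm\frac13\notin P$. So if \eqref{eq:three} were
false, we would have
\begin{equation*}
\beta(t-\delta)\in P,\qquad\beta(t)\notin P,\qquad\beta(t+\delta)\in P.
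\end{equation*}
The points $\beta(t\pm\delta)$ are at most $2\delta\sigma=\frac23$ apart,
whereas points in different components of $P$ are more than $\frac23$ apart.
They therefore lie in one component of $P$, and so does their midpoint
$\beta(t)$. This contradiction proves the claim.

\smallskip\noindent\emph{Step 3. Counting periods.}
For $n\in\Z$, the interval $L_n:=\alpha^{-1}((n,n+1))$ has length
$3\delta=1/\sigma$, and $\alpha\in P$ on its open middle third. Integrating
\eqref{eq:three} over that third gives $\int_{L_n}m\dd t\ge|L_n|/3$. The
intervals $L_n$ contained in $(0,\tau)$ have total length at least
$\tau-2/\sigma\ge\tau/2$. Summing over them proves the lemma.
\end{proof}

\subsection{Combining the scales}

\begin{prop}\label{prop:gcc}
For the set $G$ in \eqref{eq:G}, every unit-speed generalized ray $\gamma$
satisfies \eqref{eq:all-rays}.
\end{prop}

\begin{proof}
If $\gamma$ avoids $B_{2\tau}$ during $(0,\tau)$, then
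$(t,\gamma(t))\in G^\sharp$ for every $t\in(0,\tau)$, and we are done.
Otherwise, by (R), the ray stays in $B_{3\tau}\subset\Omega$ during
$(0,\tau)$, and $\gamma(t)=x^0+t\omega$ there with $|\omega|=1$. Let
\begin{equation*}
J:=\{x^0_2+t\omega_2:0<t<\tau\}
\end{equation*}
be the range of its second coordinate. It is an interval or a point.

\smallskip\noindent\emph{Case 1. $J$ meets at most one of the intervals
$I_l$.}
Choose $k$ such that $J\cap I_l=\emptyset$ for all $l\ne k$. The ray then
misses every $\mathcal U_l$ with $l\ne k$. So during $(0,\tau)$ it lies in $G$
whenever it lies in $\Gamma_{\lambda_k}$, and Lemma~\ref{lem:one-scale} gives
\eqref{eq:all-rays}.

\smallskip\noindent\emph{Case 2. $J$ meets at least two of them.}
Let $k$ be the least index with $J\cap I_k\ne\emptyset$, and put
$K:=\bigcup_lI_l$. Every $I_l$ with $l>k$ lies in $(0,w_k/2)$, and $J$ meets
one of these. Hence $J$ contains the gap $[w_k/2,w_k]$, which is disjoint from
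$K$, while $J\cap K\subset(0,w_k/2)\cup I_k$. Thus
\begin{equation*}
|J\setminus K|\ge\frac{w_k}2,\qquad |J\cap K|\le\frac{3w_k}2,
\qquad\text{and so}\quad|J\setminus K|\ge\frac{|J|}4.
\end{equation*}
The second coordinate runs through $J$ at constant speed, so it spends time at
least $\tau/4$ outside $K$. At all those times the ray lies in $G$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of the Main Theorem]
Take $G$ from \eqref{eq:G}. Proposition~\ref{prop:gcc} gives
\eqref{eq:all-rays}. By (R), a regular billiard ray spends the same time in
$G$ as in $G^\sharp$. Hence \eqref{eq:gcc} holds with $\eta=\tau/6$, and (i)
is proved.

For (ii), note that translation by $te$ preserves $x_2$ and, for $0<t<\tau$,
maps $B_\tau$ into $B_{2\tau}$. Therefore $S_{a_k,\lambda_k}$ vanishes on
$((0,\tau)\times\Omega)\setminus\mathcal U_k$. By definition, it also vanishes
on $\Gamma_{\lambda_k}$. It thus vanishes on all of $G$. Set
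\begin{equation*}
u_k:=E[u_{a_k,\lambda_k}](0)^{-1/2}\,u_{a_k,\lambda_k}.
\end{equation*}
Then $E[u_k](0)=1$, and \eqref{eq:realization} and \eqref{eq:scales} yield
\begin{equation*}
\int_G|\partial_tu_k|^2\dd x\dd t
\le2\int_G|\partial_tu_{a_k,\lambda_k}-S_{a_k,\lambda_k}|^2\dd x\dd t
\le\frac{2\tau}{k^2}.
\end{equation*}
This proves \eqref{eq:nonobs}.
\end{proof}

\end{document}
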